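# Continuous families of solitary waves in weak complex lattices require PT symmetry: An all-orders Melnikov approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which bright solitons of the nonlinear Schrödinger equation persist as continuous families in a weak complex potential $\epsilon U(x)$, where $U$ is any periodic or quasiperiodic function with finitely many harmonics. If gain or loss is present, the only such families are the symmetric ones located at centres of PT symmetry. Apart from these, every compact range of positions and propagation constants contains finitely many waves. In particular, the asymmetric families that first-order Melnikov theory predicts for $\mathrm{Im}\,U\propto\mathrm{Re}\,U'$ do not exist. The proof continues the Melnikov functions of all orders to their poles at imaginary soliton width. The same classification is obtained for analytic potentials with a single gain-loss interface. Without any smallness assumption, we also show that an asymmetric analytic potential can hold arbitrarily narrow solitons at a simple zero of the gain for at most one, explicitly given, value of $\epsilon$.

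**Keywords:** solitary waves; complex potentials; PT symmetry; higher-order Melnikov functions; homoclinic orbits

## I. Introduction

A solitary wave in a medium with gain and loss must balance its power budget, in addition to balancing diffraction against nonlinearity. Such waves are therefore usually isolated, and complex potentials in which they form continuous families are exceptional. Two exceptional classes have been studied extensively for the nonlinear Schrödinger (NLS) equation. In parity-time (PT) symmetric potentials, families have been constructed rigorously [1, 2]. In the Wadati potentials $g^2+ig'$ [3], they were found numerically and explained through a first integral [4–7]. For other potentials, formal perturbation series meet infinitely many solvability conditions [8], and Nixon and Yang conjectured that no further class exists [6]. Recent computations point in the same direction [9]. Such arguments do not exclude that all the conditions hold at once for a particular potential.

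Kominis, Cuevas-Maraver, Kevrekidis, Frantzeskakis and Bountis [10] approached the question from the homogeneous limit, with a potential $\epsilon(V+iW)$. They computed the two-component Melnikov vector and observed that its components have the same zeros whenever $W=CV'$. From this they inferred continuous families without any symmetry, and illustrated them with finite Fourier sums. Zezyulin, Slobodyanyuk and Alfimov [11] pointed out that phase invariance makes these zeros degenerate. They found a further condition at order $\epsilon^2$ and conjectured, on formal and numerical grounds, that the families do not exist. This left open whether the further condition, or a later one, really fails for a given potential. It also left open what happens when the two Melnikov components share a curve of zeros for some other reason.

In this work we settle both questions for all the linear potentials of Ref. [10], namely finite Fourier sums with arbitrary real frequencies. For small $\epsilon$ and $W\not\equiv0$, PT symmetry is necessary and sufficient for a continuous family to bifurcate from the homogeneous solitons, and every such family is symmetric (Theorem 1). The second statement proves, in this regime, the absence of symmetry breaking conjectured in Ref. [12]. We then obtain an obstruction that holds at any strength $\epsilon$ (Theorem 2), and use it to classify analytic potentials with one gain-loss interface (Theorem 3). These include the test case of Ref. [11].

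Section II defines the Melnikov functions of all orders and derives the conditions that a family imposes on them. Section III proves the three theorems and applies them to the examples of Refs. [10, 11]. Section IV lists the questions that remain.

## II. NLS with complex potential and higher-order Melnikov functions

We consider
$$
i\psi_z+\psi_{xx}+2|\psi|^2\psi+\epsilon U(x)\psi=0,\qquad U=V+iW, \tag{1}
$$
where $U$ and $U'$ are bounded and continuous. A point $c$ is a *centre of symmetry* if $U(c-x)=\overline{U(c+x)}$ for all $x$. The set of these centres is denoted by $\mathcal S$.

Let $\psi=\Psi(x)e^{i\beta z}$, with $\beta>0$, be an exponentially localized solution. Put $J=\mathrm{Im}(\bar\Psi\Psi')$ and $g(x)=\int_0^xW$. Then
$$
J'=-\epsilon W|\Psi|^2,\qquad
\big[|\Psi'|^2+(\epsilon V-\beta)|\Psi|^2+|\Psi|^4+2\epsilon gJ\big]'=\epsilon(V'-2\epsilon gW)|\Psi|^2 .
$$
For $\epsilon\ne0$, integration gives two known balance relations [6, 11]:
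$$
\int W|\Psi|^2dx=0,\qquad \int(V'-2\epsilon gW)|\Psi|^2dx=0. \tag{2}
$$

We describe a wave by its centre $\xi$ and its width $h=\beta^{-1/2}$. With $\Psi=h^{-1}\phi(s)$, $x=\xi+hs$ and $\delta=\epsilon h^2$, the stationary equation is
$$
\phi''-\phi+2|\phi|^2\phi+\delta\,U(\xi+hs)\phi=0. \tag{3}
$$
For $\delta=0$ it has the solution $p=\mathrm{sech}\,s$. We apply the standard Lyapunov–Schmidt reduction [13, 14] around $p$, in weighted spaces.

Let $Y_\gamma$ be the space of continuous functions with norm $\sup e^{-\gamma|s|}|f|$, and let $\langle f_1,f_2\rangle=\int f_1f_2\,ds$. The operators
$$
L_+=-\partial_s^2+1-6p^2,\qquad L_-=-\partial_s^2+1-2p^2
$$
have kernels spanned by $p'$ and $p$, respectively. To define $\mathcal R_\pm f$, remove from $f$ its component along the kernel, solve $L_\pm y=f$, and take the solution orthogonal to the kernel.

The operators $\mathcal R_\pm$ are bounded on $Y_\gamma$ for $|\gamma|<1$. Indeed, let $y_1=O(e^{-|s|})$ span the kernel, and let $y_2=O(e^{|s|})$ be a second homogeneous solution with unit Wronskian. If $\langle f,y_1\rangle=0$, a solution is $y_1\int_0^sy_2f+y_2\int_s^\infty y_1f$, and for $s<0$ the last integral equals $-\int_{-\infty}^sy_1f$.

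Write $\phi=p+u+iv$, with $u,v$ real and $\langle u,p'\rangle=\langle v,p\rangle=0$, and set
$$
F=\delta\,U(\xi+hs)\phi+\mathcal N,\qquad \mathcal N=2|\phi|^2\phi-2p^3-6p^2u-2ip^2v .
$$
For $\delta\ne0$, Eq. (3) is equivalent to
$$
u=\mathcal R_+\mathrm{Re}\,F,\qquad v=\mathcal R_-\mathrm{Im}\,F, \tag{4}
$$
together with $G_1=G_2=0$, where
$$
G_1=\delta^{-1}\langle\mathrm{Re}\,F,p'\rangle,\qquad G_2=\delta^{-1}\langle\mathrm{Im}\,F,p\rangle .
$$

On the set $\sup|u+iv|\le r$, the pointwise Lipschitz constant of $\mathcal N$ is $O(r)$. Fix a small $r$. For small $|\delta|$, uniformly in $\xi$ and $h$, the map (4) is then a contraction in the norms of $Y_0$, $Y_{-1/2}$ and $Y_{-3/4}$. Its unique fixed point is $O(\delta)$ in $Y_{-3/4}$.

If $G_1=G_2=0$ at this fixed point, we call it the *fundamental wave* with centre $\xi$ and width $h$. Every solution of (3) that is uniformly close to an unperturbed soliton is of this kind, because small adjustments of phase and centre enforce the two orthogonality conditions. These are the waves addressed by Melnikov's method. We count them up to a constant phase.

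In the variable $x$, the reduced problem contains $U$ as a fixed bounded multiplier. It depends on $(\xi,h)$ only through $\beta$ and $p((x-\xi)/h)$. By the analytic implicit function theorem, $G_1$ and $G_2$ are therefore real analytic in $(\xi,h,\delta)$ for $h>0$. We expand them as
$$
G_i=\sum_{n\ge1}\delta^{n-1}G_i^{(n)}(\xi,h).
$$
Up to normalization, the first terms form the Melnikov vector of Ref. [10]:
$$
G_1^{(1)}=-\frac h2\int V'(\xi+hs)p^2ds,\qquad G_2^{(1)}=\int W(\xi+hs)p^2ds. \tag{5}
$$

For the higher terms, write $\phi=\sum\delta^n\phi_n$ and $\bar\phi=\sum\delta^n\tilde\phi_n$, with $\phi_0=\tilde\phi_0=p$, and put $\tilde U=V-iW$. Then
$$
\begin{aligned}
F_n&=U(\xi+hs)\phi_{n-1}+2{\sum}'\phi_j\phi_k\tilde\phi_l, &
\tilde F_n&=\tilde U(\xi+hs)\tilde\phi_{n-1}+2{\sum}'\tilde\phi_j\tilde\phi_k\phi_l,\\
\phi_n+\tilde\phi_n&=\mathcal R_+(F_n+\tilde F_n), &
\phi_n-\tilde\phi_n&=\mathcal R_-(F_n-\tilde F_n),\\
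G_1^{(n)}&=\tfrac12\langle F_n+\tilde F_n,p'\rangle, &
G_2^{(n)}&=\tfrac1{2i}\langle F_n-\tilde F_n,p\rangle .
\end{aligned} \tag{6}
$$
The primed sums run over $j+k+l=n$ with $0\le j,k,l<n$.

The two classical sources of families follow from uniqueness in (4). If $W=0$, then $v=0$ and $G_2\equiv0$, so every simple zero of $G_1^{(1)}$ gives a family. If $\xi\in\mathcal S$, then $\phi(-s)=\overline{\phi(s)}$. Hence $\mathrm{Re}\,F$ is even, $\mathrm{Im}\,F$ is odd, and
$$
G_1=G_2=0\quad\text{for all }h\text{ and all small }\delta,\text{ when }\xi\in\mathcal S. \tag{7}
$$

To look for other families, we allow complex values of the variables. A *persistent branch* is a holomorphic common root $\xi=\sum_{j\ge0}\delta^j\xi_j(h)$ of $G_1$ and $G_2$, defined for small $\delta$ and for $h$ near some $h'>0$, such that $\partial_\xi G_2^{(1)}\ne0$ at $\xi_0(h)$.

For $n\ge2$, the coefficient of $\delta^{n-1}$ in $G_i$ along such a branch is $\xi_{n-1}\partial_\xi G_i^{(1)}+G_i^{(n)}$ plus terms of lower index. The equation $G_2=0$ determines $\xi_1,\xi_2,\dots$ recursively. Substituting these into $G_1=0$ gives, on the curve $\xi=\xi_0(h)$,
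$$
G_1^{(n)}-\Lambda G_2^{(n)}=R_n\quad(n\ge2),\qquad \Lambda=\frac{\partial_\xi G_1^{(1)}}{\partial_\xi G_2^{(1)}} . \tag{8}
$$
Here $R_n$ is a polynomial in $1/\partial_\xi G_2^{(1)}$ and in the functions $\partial_\xi^kG_i^{(l)}$ with $l<n$.

We will also use an elementary counting principle. Suppose that $R(h,\delta)\not\equiv0$ is analytic near $(h_*,0)$, with $h_*>0$. Write $R(h,\epsilon h^2)=\epsilon^kR_1(h,\epsilon)$ with $R_1(\cdot,0)\not\equiv0$. By Rouché's theorem, for small $\epsilon\ne0$ the number of zeros $h$ near $h_*$ is bounded independently of $\epsilon$.

## III. Existence and non-existence of families of solitary waves

### A. Periodic and quasiperiodic potentials

Let $U=\sum_\kappa\hat U_\kappa e^{i\kappa x}$ be a finite sum with real frequencies $\kappa$. No arithmetic or genericity condition is imposed.

**Theorem 1.** *Suppose that $W\not\equiv0$, and let $Q\subset\mathbb R\times(0,\infty)$ be compact. There are $\epsilon_Q>0$ and $N_Q<\infty$ with the following property. For $0<|\epsilon|<\epsilon_Q$, the fundamental waves with $(\xi,h)\in Q$ are the PT-symmetric waves with $\xi\in\mathcal S$, and at most $N_Q$ others.*

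Thus continuous families bifurcate from the homogeneous solitons if and only if $U$ is PT-symmetric about some point. For periodic $U$, the restriction on $\xi$ can be dropped by identifying translates.

A nonzero constant $W$ admits no waves, by (2), so we assume that $W$ is not constant. Let $K>0$ be the largest $|\kappa|$ occurring in $U$, and put
$$
A=\hat U_K,\qquad B=\hat U_{-K},\qquad (A,B)\ne(0,0).
$$
The coefficients of $\tilde U$ at the frequencies $K$ and $-K$ are $\bar B$ and $\bar A$.

The idea is that $G_i^{(n)}$ has a pole at an imaginary width where all lower orders are regular. The residue of (8) there gives one explicit condition for each $n$.

**Lemma 1.** *The functions $G_i^{(n)}$ are holomorphic for $\xi\in\mathbb C$ and $|\mathrm{Im}\,h|<2/(nK)$. Let $n\ge2$, $h=\mp i\sigma/K$ and $\sigma\uparrow2/n$. Then, locally uniformly in $\xi$,*
$$
(2-n\sigma)G_1^{(n)}\to\mp k_n(\mathcal A_n+\mathcal B_n),\qquad
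(2-n\sigma)G_2^{(n)}\to-ik_n(\mathcal A_n-\mathcal B_n), \tag{9}
$$
*where $k_n>0$ and, with $Z=e^{iK\xi}$,*
$$
\mathcal A_n=A^nZ^n-\bar A^nZ^{-n},\qquad \mathcal B_n=\bar B^nZ^n-B^nZ^{-n}.
$$

*Proof.* For $K|\mathrm{Im}\,h|<\nu$, the functions $U(\xi+hs)$ and $\tilde U(\xi+hs)$ belong to $Y_\nu$ and depend holomorphically on $(\xi,h)$. If $n\nu<2$, induction in (6) shows that $F_n,\tilde F_n,\phi_n,\tilde\phi_n$ are holomorphic with values in $Y_{n\nu-1}$. This proves the first assertion.

Now take $h=-i\sigma/K$ with $1/n\le\sigma<2/n$. For a fixed, sufficiently small $\eta\in(0,1/n)$,
$$
U(\xi+hs)=AZe^{\sigma s}+O(e^{(\sigma-\eta)s}),\qquad s\ge0 .
$$
We claim that, for $0\le l\le n-1$ and $s\ge0$, uniformly in $\sigma$,
$$
\phi_l=2c_l(AZ)^le^{(l\sigma-1)s}+O(e^{(l\sigma-1-\eta)s}),\qquad c_0=1,\quad c_l=\frac{c_{l-1}}{l\sigma(2-l\sigma)}, \tag{10}
$$
and that the same holds for $\tilde\phi_l$ with $\bar B$ in place of $A$.

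The case $l=0$ follows from $p=2e^{-s}+O(e^{-3s})$. If the claim holds below $l$, the cubic terms in $F_l$ are $O(e^{(l\sigma-3)s})$, and so
$$
F_l=2c_{l-1}(AZ)^le^{(l\sigma-1)s}+O(e^{(l\sigma-1-\eta)s}). \tag{11}
$$
For $l\le n-1$, the difference between $-\phi_l''+\phi_l$ and $F_l$ is a combination of $p^2\phi_l$, $p^2\tilde\phi_l$, $p$ and $p'$. By the first part of the proof it is $O(e^{-s})$ uniformly in $\sigma$, and $\phi_l$ grows more slowly than $e^s$. The exponents $l\sigma-1$ and $l\sigma-1-\eta$ stay in a compact subset of $(-1,1)$. Variation of constants for $-\partial_s^2+1$, together with $1-(l\sigma-1)^2=l\sigma(2-l\sigma)$, now gives (10). The argument for $\tilde\phi_l$ is identical.

It follows that (11) holds for $l=n$ as well. For $s\le0$ the same formulas hold with $|s|$ in place of $s$, and with $AZ$, $\bar BZ$ replaced by $B/Z$, $\bar A/Z$. We insert them in (6) and use $p\sim2e^{-|s|}$ and $p'\sim-2\,\mathrm{sgn}(s)e^{-|s|}$. The remainders have bounded integrals, and the leading terms give
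$$
\begin{aligned}
G_1^{(n)}&=\frac{2c_{n-1}}{2-n\sigma}\big[-(A^n+\bar B^n)Z^n+(B^n+\bar A^n)Z^{-n}\big]+O(1),\\
G_2^{(n)}&=\frac{2c_{n-1}}{i(2-n\sigma)}\big[(A^n-\bar B^n)Z^n+(B^n-\bar A^n)Z^{-n}\big]+O(1).
\end{aligned}
$$
This is (9) with the upper sign and $k_n=2c_{n-1}|_{\sigma=2/n}>0$. The reflection $s\to-s$ in (6) shows that $G_1^{(n)}$ is odd in $h$ and $G_2^{(n)}$ is even, which gives the lower sign. ∎

The recursion for $c_l$ is the one that governs the widths of the instability intervals of Hill's equation at small coupling [15].

The poles in Lemma 1 accumulate at $h=0$, so we need to continue a Melnikov curve to that point. Let $K_W>0$ be the largest frequency of $W$. Since $\int e^{iqs}p^2ds=\pi q/\sinh(\pi q/2)$, we have
$$
M(\xi,h):=\frac{\sinh(\pi K_Wh/2)}{\pi K_Wh}\,G_2^{(1)}
=\hat W_{K_W}e^{iK_W\xi}+\overline{\hat W_{K_W}}e^{-iK_W\xi}+\sum_{|\kappa|<K_W}d_\kappa(h)e^{i\kappa\xi}.
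$$
The coefficients $d_\kappa$ are holomorphic in a strip $\Sigma$ slightly wider than $|\mathrm{Im}\,h|\le2/K_W$, and they vanish at $h=2i/K_W$. At that value of $h$, all zeros of $M$ are therefore real and simple.

**Lemma 2.** *Let $X$ be an irreducible component of $\{M=0\}\subset\mathbb C\times\Sigma$, regarded as a connected Riemann surface by normalization. Every segment in $\Sigma$ lifts to $X$, from any point above its origin. Moreover, $\partial_\xi M$ has only isolated zeros on $X$.*

*Proof.* Fix $h_0\in\Sigma$. For $h$ near $h_0$, the two extreme harmonics confine the zeros to a fixed strip $|\mathrm{Im}\,\xi|<b$. Choose a real $a$ such that $M(\cdot,h_0)$ has no zero with $\mathrm{Re}\,\xi=a$.

By Dirichlet's approximation theorem, there are arbitrarily large $t$ for which all the numbers $e^{\pm i\kappa t}$ are as close to $1$ as we wish. Hence there are real numbers $a_j$, tending to $\pm\infty$ as $j\to\pm\infty$, and a single disc about $h_0$, such that $M\ne0$ whenever $\mathrm{Re}\,\xi=a_j$ and $h$ lies in the disc.

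Between two consecutive lines $\mathrm{Re}\,\xi=a_j$, the zero set is proper over the disc, so it is a finite branched covering. Covering a segment by finitely many such discs gives the lift. In particular, $X$ has a point above $2i/K_W$. There $\partial_\xi M\ne0$, so $\partial_\xi M$ is not identically zero on $X$. ∎

**Lemma 3.** *Every persistent branch has $\xi_0(h)=x_0+i\pi jh/2$, with $x_0$ real and $j$ an integer.*

*Proof.* Let $X$ be the component containing the graph of $\xi_0$. Lift the real segment from $h'$ to $0$, and let $x_0\in\mathbb C$ be the value of $\xi$ at the endpoint. Near the endpoint choose a coordinate $\tau$ with $h=\tau^q$. Fix a small disc $|\tau|<\tau_0$ in which $\partial_\xi G_2^{(1)}\ne0$ for $\tau\ne0$.

Both sides of (8) are meromorphic on the part of $X$ above $|\mathrm{Im}\,h|<2/(nK)$. For every $n$, the identity therefore continues along the lifted segment. It then holds on the star-shaped set $|\tau|<\tau_0$, $|\mathrm{Im}\,\tau^q|<2/(nK)$.

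Choose $\omega_\mp$ with $\omega_\mp^q=\mp2i/K$. For large $n$, let $\tau$ tend radially to $\tau_n^\mp=\omega_\mp n^{-1/q}$. The functions $\Lambda$ and $R_n$ stay bounded, since they involve only orders below $n$. Multiplying (8) by $2-n\sigma$ and using (9), we obtain
$$
(1\mp i\Lambda)\mathcal A_n+(1\pm i\Lambda)\mathcal B_n=0\qquad\text{at }\tau=\tau_n^\mp . \tag{12}
$$

Since $G_2^{(1)}(\xi,0)=2W(\xi)$, the point $x_0$ is a zero of $W$, of some order $k$. By (5), the Taylor series of $G_2^{(1)}$ at $(x_0,0)$ begins with a homogeneous polynomial of degree $k$ in $(\xi-x_0,h)$ that contains the term $(\xi-x_0)^k$. Its zeros near that point therefore satisfy $\xi-x_0=O(h)$. Consequently
$$
E(\tau)=\exp\frac{2(\xi-x_0)}{h}
$$
is holomorphic and nonzero near $\tau=0$.

At $\tau_n^\mp$ we have $inK=\pm2/h$. Hence $Z^n=Z_0^nE^{\pm1}$, where $Z_0=e^{iKx_0}$, and (12) becomes
$$
(1\mp i\Lambda)\big[E^{\pm1}(AZ_0)^n-E^{\mp1}(\bar A/Z_0)^n\big]
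+(1\pm i\Lambda)\big[E^{\pm1}(\bar BZ_0)^n-E^{\mp1}(B/Z_0)^n\big]=0. \tag{13}
$$

We now use an independence property. Let $\zeta_1,\zeta_2,\dots$ be finitely many distinct nonzero numbers, and let the functions $f_l$ be meromorphic at $0$. If $\sum_lf_l(\omega n^{-1/q})\zeta_l^n=0$ for all large $n$, with $\omega\neq0$, then every $f_l$ vanishes identically.

To see this, suppose otherwise. Among the nonzero terms keep those with the largest $|\zeta_l|$, and among these keep those whose $f_l$ has the lowest order at $0$. After division, we obtain $\sum b_l(\zeta_l/|\zeta_l|)^n\to0$ with all $b_l\ne0$. But the mean square of this sequence is $\sum|b_l|^2>0$, a contradiction.

Apply this property to (13), after grouping equal bases. In particular, the coefficients of all the nonzero bases add up to zero. Let $\chi_A=1$ if $A\ne0$ and $\chi_A=0$ otherwise, and define $\chi_B$ likewise. For both choices of sign we obtain
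$$
\big[\chi_A(1\mp i\Lambda)+\chi_B(1\pm i\Lambda)\big](E-E^{-1})\equiv0 .
$$
Adding the two identities eliminates $\Lambda$ and gives $E^2\equiv1$. Thus $\xi=x_0+i\pi jh/2$ for an integer $j$, first near $\tau=0$ and then on all of $X$. At a point of $X$ above $h=2i/K_W$, the value $\xi=x_0-\pi j/K_W$ is real. Hence $x_0$ is real. ∎

*Proof of Theorem 1.* The symmetric waves exist by (7). By compactness, it suffices to bound the number of other waves near one point $(\xi_*,h_*)\in Q$.

If $\xi_*\in\mathcal S$, put $H_i=G_i/(\xi-\xi_*)$, which is analytic by (7). Otherwise put $H_i=G_i$. Since $H_2(\cdot,h_*,0)\not\equiv0$, the Weierstrass preparation theorem writes $H_2$ as a unit times a monic polynomial $P$ in $\xi$. At $(h,\delta)=(h_*,0)$, all roots of $P$ equal $\xi_*$.

Let $R(h,\delta)$ be the product of the values of $H_1$ at the roots of $P$. It is holomorphic near $(h_*,0)$. If $R\not\equiv0$, the counting principle bounds the number of widths at which $H_1$ and $H_2$ have a common zero. Each width carries at most $\deg P$ centres, and we are done.

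Suppose instead that $R\equiv0$. By Lemma 2, there is a real $h'$ near $h_*$ at which all zeros of $G_2^{(1)}$ near $\xi_*$ are simple. The roots of $P$ are then holomorphic near $(h',0)$, and $H_1$ vanishes identically on one of them. This root is a persistent branch.

By Lemma 3, $P(x_0+i\pi jh/2,h,0)=0$ near $h'$, and hence also at $h_*$. So $x_0+i\pi jh_*/2=\xi_*$. Since $x_0$ and $\xi_*$ are real and $h_*>0$, it follows that $j=0$ and $\xi_0\equiv\xi_*$.

Both functions (5) therefore vanish at $\xi=\xi_*$ for all real $h$. Expanding in $h$, we see that all even derivatives of $W$ and all odd derivatives of $V$ vanish at $\xi_*$. Hence $\xi_*\in\mathcal S$. In that case, however, $H_2=G_2/(\xi-\xi_*)$, so $\xi_*$ is a double zero of $G_2^{(1)}(\cdot,h')$. This contradicts the choice of $h'$. ∎

As an application, consider the examples of Ref. [10] with $W=CV'$:
$$
V=\cos x+\kappa^{-1}\cos(\kappa x+\varphi),\qquad W=-0.2\,V'.
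$$
A centre of symmetry must satisfy $c\in\pi\mathbb Z$ and $\kappa c+\varphi\in\pi\mathbb Z$. Theorem 1 gives the following for small $\epsilon$.

- For $\kappa=\sqrt2$ and $\varphi=\pi/3$, the set $\mathcal S$ is empty. None of the Melnikov curves carries a continuous family.
- For $\kappa=\sqrt2$ and $\varphi=0$, only the curve $\xi=0$ carries one.
- For $\kappa=3/2$ and $\varphi=0$, only the curves $\xi\in2\pi\mathbb Z$ do.

### B. Analytic potentials of arbitrary strength

Since $\delta=\epsilon h^2$, the reduction applies to any fixed $\epsilon$ once the wave is narrow enough. By (2), narrow waves can concentrate only at a zero of $W$. We place such a zero at the origin and assume that it is simple.

Let $U$ be analytic near $0$, with $V=\sum V_nx^n$, $W=\sum W_nx^n$ and $W_0=0\ne W_1$. Define
$$
T=V'-\frac{2V_2}{W_1}W=\sum T_nx^n,\qquad \mu_j=\frac12\int s^jp^2ds,\qquad
\Delta_m=\frac{2m+3}{2m+1}\mu_{2m+2}-3\mu_2\mu_{2m}.
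$$
The probability measure $d\nu=-\frac12s(p^2)'ds$ has moments $\int s^{2j}d\nu=(2j+1)\mu_{2j}$. So $(2m+1)\Delta_m$ is the covariance of $s^2$ and $s^{2m}$ with respect to $\nu$. Both are increasing functions of $|s|$, and therefore $\Delta_m>0$ for $m\ge1$.

**Theorem 2.** *Suppose that $U$ is not PT-symmetric about $0$ in any neighbourhood of $0$, and let $m$ be the least index with $(V_{2m+1},W_{2m})\ne(0,0)$. Suppose that, for a fixed $\epsilon\ne0$, there is a sequence of fundamental waves with $(\xi,h)\to(0,0)$. Then $m\ge1$, $T_{2m}=0$, $W_{2m}\ne0$, and*
$$
\epsilon=\frac{\mu_{2m+2}W_1T_{2m+2}-3\mu_2\mu_{2m}W_{2m}T_3}{\Delta_mW_1^2W_{2m}} . \tag{14}
$$
*In particular, at most one strength is possible. If $W=CV'$, none is.*

*Proof.* Write $[f]=\int f(\xi+hs)|\phi|^2ds\big/\int|\phi|^2ds$, and put $D=T-2\epsilon gW=\sum D_nx^n$. By (2), $[W]=[D]=0$. In the limit, $[D]=0$ gives $V_1=0$, so $m\ge1$.

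We first estimate the asymmetry of the wave. The function $\overline{\phi(-s)}$ solves (4) with the potential $\overline{U(\xi-hs)}$, and
$$
\big|U(\xi+hs)-\overline{U(\xi-hs)}\big|\le \mathrm{const}\,\big(|\xi|+|hs|^{2m}\big).
$$
Since $\phi$ is bounded in $Y_{-3/4}$, the contraction estimate in $Y_{-1/2}$ gives
$$
\big\|\phi(s)-\overline{\phi(-s)}\big\|_{Y_{-1/2}}=O\big(h^2(|\xi|+h^{2m})\big).
$$
The odd moments in $s$ of the normalized density $|\phi|^2$ are therefore of this same order. The even moments are $\mu_j+O(h^2)$.

Taylor's formula now yields
$$
0=[W]=W_1\xi+o(|\xi|)+O\big((|\xi|+h)^{2m}\big),
$$
so that $\xi=O(h^{2m})$. Expanding $(\xi+hs)^n$, we find
$$
[x^n]=\mu_nh^n+o(h^n)\quad(n\text{ even}),\qquad
[x^n]=n\mu_{n-1}\xi h^{n-1}+o(h^{2m+n-1})\quad(n\text{ odd}). \tag{15}
$$
A Taylor remainder $O(|x|^k)$ contributes $O(h^k)$. Returning to $[W]=0$, we obtain
$$
\xi=-\frac{W_{2m}}{W_1}\mu_{2m}h^{2m}+o(h^{2m}). \tag{16}
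$$

The function $D$ has no linear term and no even term of degree below $2m$. Its relevant coefficients are
$$
D_{2m}=T_{2m},\qquad D_3=T_3-\epsilon W_1^2,\qquad D_{2m+2}=T_{2m+2}-\epsilon\,\frac{2m+3}{2m+1}W_1W_{2m}.
$$
At order $h^{2m}$, the relation $[D]=0$ gives $T_{2m}=0$, that is, $(2m+1)V_{2m+1}=2V_2W_{2m}/W_1$. By the choice of $m$, this forces $W_{2m}\ne0$. At order $h^{2m+2}$, Eqs. (15) and (16) give
$$
\mu_{2m+2}D_{2m+2}-3\mu_2\mu_{2m}\frac{W_{2m}}{W_1}D_3=0,
$$
which is (14). Finally, if $W=CV'$, then $T\equiv0$, and (14) would give $\epsilon=0$. ∎

If $\epsilon_0U$ is a Wadati potential up to an additive constant, then $T=2\epsilon_0gW$, and (14) returns exactly $\epsilon=\epsilon_0$. The exceptional value thus accounts for the families reported in Refs. [4–7].

For the asymmetric lattice of Ref. [10], Theorem 2 applies at every nondegenerate extremum of $V$. It excludes sufficiently narrow fundamental waves there for every $\epsilon\ne0$, including the value $\epsilon=0.1$ used in that work.

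### C. Potentials with a single gain-loss interface

When $W$ changes sign only once, the Melnikov curve always extends to $h=0$. Theorem 2 then controls waves of every width.

**Theorem 3.** *Let $U$ be real analytic on $\mathbb R$, and suppose that $W$ has exactly one zero, which is simple. Then the conclusion of Theorem 1 holds.*

*Proof.* After a translation and, if necessary, complex conjugation, we may assume that $xW(x)\ge0$. Put $k=1/h$ and $t=\tanh k\xi$. The function $G_2^{(1)}$ is a positive multiple of
$$
I(t,k)=\int\frac{W(x)\,dx}{(\cosh kx-t\sinh kx)^2},
$$
and $\partial_tI>0$. So $G_2^{(1)}(\cdot,h)$ has at most one zero, and that zero is simple.

Letting $t\to\pm1$, we see that the zero exists precisely when
$$
\int We^{-2kx}dx<0<\int We^{2kx}dx,
$$
where infinite values are allowed. These inequalities hold for large $k$, and they persist when $k$ increases. The zeros therefore form an analytic graph $\xi_0(h)$ over an interval $0<h<h_1\le\infty$.

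Near a point off this graph, there are no fundamental waves for small $\epsilon$. Near a point on it, $G_2$ has a unique root $\xi(h,\epsilon)$. If $U$ is PT-symmetric, this root is $0$ by (7), and the proof is complete.

Assume that $U$ is not PT-symmetric. Since $U'$ is bounded, the fixed point of (4) is Lipschitz in $\xi$ with constant $O(\delta)$. Hence $G_2$ and $\partial_\xi G_2$ differ from $G_2^{(1)}$ and $\partial_\xi G_2^{(1)}$ by $O(\delta)$, uniformly in $\xi$ and $h$. As $h\to0$, they tend to $2W(\xi)$ and $2W'(\xi)$, locally uniformly.

Consequently, for every $h_2<h_1$, the root $\xi(h,\epsilon)$ is defined and analytic on a whole rectangle $0<h<h_2$, $|\epsilon|<\epsilon_0$. It tends to $0$ as $h\to0$. Consider on this rectangle the analytic function
$$
\Omega(h,\epsilon)=G_1\big(\xi(h,\epsilon),h,\epsilon h^2\big).
$$
If $\Omega$ vanished identically, arbitrarily narrow waves would exist for every small $\epsilon\ne0$, contrary to Theorem 2. Hence $\Omega$ does not vanish identically near any point $(h_*,0)$. The counting principle and the compactness of $Q$ finish the proof. ∎

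The potential studied numerically in Ref. [11] is, in our sign convention,
$$
V=\frac1{e^x+e^{-3x}},\qquad W=V'.
$$
Here $V$ has a single critical point, which is nondegenerate. It has no centre of symmetry, because its two decay rates differ. Theorems 2 and 3 both apply. They prove the non-existence conjectured there for fundamental waves, both at small $\epsilon$ and, for every $\epsilon\neq0$, in the limit of large $\beta$.

## IV. Conclusions and open problems

A curve of zeros of the Melnikov vector is only the first of infinitely many conditions for a family of solitary waves in a complex potential. For finite Fourier sums we have resolved the whole hierarchy. The poles of the higher Melnikov functions force every persistent curve to be a straight line. A line through a real centre and width must sit at a centre of PT symmetry. The relation $W=CV'$ therefore produces no additional families in weak lattices. The same holds for analytic potentials with one gain-loss interface, and the narrow-wave obstruction (14) requires no smallness of the potential.

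These results have definite limits. They concern waves close to a single soliton, and they do not address multi-humped states or dynamical stability. The threshold $\epsilon_Q$ depends on $U$ and $Q$ and is not explicit. For this reason Theorem 1 does not decide the particular computations of Ref. [10] at $\epsilon=\beta=0.1$. Nor do the theorems classify individual potentials of fixed strength, which is the setting of the conjecture in Ref. [6].

Two extensions seem natural. The first is to the nonlinear complex potentials also considered in Ref. [10]. The second is to lattices with infinitely many harmonics, for which Lemma 1 has no direct analogue because there is no highest frequency.
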